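\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}

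\title{Localizing min-max minimal hypersurfaces by conformal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Stryker's theorem that a nontrivial min-max problem in a complete manifold yields a minimal hypersurface through the region swept out by the initial family. The proof does not need the multiplicity one theorem, the flat local minimality theorem for stable hypersurfaces, or min-max theory in manifolds with boundary. We use min-max theory only in closed manifolds, and only as a formula for the width.
\end{abstract}

\maketitle

\section{Introduction}
Min-max theory turns a nontrivial family of hypersurfaces in a closed Riemannian manifold into a closed minimal hypersurface, with area controlled by the family and Morse index controlled by the number of parameters \cite{pitts, SS, MN16}. It does not say where this hypersurface lies. In a non-compact manifold the question cannot be avoided, because solutions on larger and larger compact pieces may leave every compact set.

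Stryker \cite{stryker} proved that some solution meets the region swept out by the original family. His argument is brief, but it rests on some of the deepest results in the subject. In this paper we show that the classical theory is enough.

\subsection{Previous work}
Before \cite{stryker}, localization was known through one-parameter constructions.
\begin{itemize}
\item \cite{montezuma} finds a closed minimal hypersurface meeting a bounded domain with strictly mean concave boundary, under assumptions on the geometry at infinity.
\item \cite{CL} finds a complete one of finite area near any bounded domain whose width is large compared with the area of its boundary.
\item \cite{song} finds one of finite area and index at most one meeting any compact domain that carries no singular strictly mean convex foliation (see also \cite{gromov}).
\end{itemize}

The proof in \cite{stryker} repeatedly cuts the manifold along an unstable min-max hypersurface. It takes three inputs from beyond the classical theory:
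\begin{itemize}
\item Zhou's multiplicity one theorem \cite[Theorem 4.1]{zhou};
\item the minimality of a strictly stable hypersurface in a flat neighborhood \cite{IM, MN21}, which is combined with multiplicity one to obtain instability;
\item an extension of the whole min-max construction, these two results included, to compact manifolds with mean convex boundary.
\end{itemize}
The later generalization to prescribed mean curvature \cite{strykerPMC} follows the same scheme, and the recent paper \cite{MN26} also draws instability from \cite{zhou} and \cite{MN21}. For one-parameter families that begin and end at the zero cycle, instability was proved earlier by deforming sweepouts \cite[Theorem 1.7]{MN16}.

\subsection{Min-max localization}
We prove the theorem of \cite{stryker} without any of these three inputs. The definitions are recalled in \S\ref{sec:setup}.

\begin{theorem}[{\cite[Theorem 1.1]{stryker}}]\label{thm:main}
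Let $(M^{n+1},g)$ be a complete Riemannian manifold with $3\le n+1\le 7$. Let $\Phi_0:X\to\cC(M)$ be an $\bF$-continuous map on a $k$-dimensional cubical complex $X$, and let $Z\subset X$ be a subcomplex.\footnote{When $M$ is non-compact, it is understood that $Z$ meets every component of $X$. The statement is false otherwise; see Remark \ref{rem:Z}.} Assume that
\begin{equation}\label{eq:gap}
\bL(\Phi_0,M)>\sup_{z\in Z}\cH^n(\partial\Phi_0(z)).
\end{equation}
Then $M$ contains a smooth, complete, embedded minimal hypersurface $\Sigma$ such that
\begin{itemize}
\item $\cH^n(\Sigma)\le\bL(\Phi_0,\Span(\Phi_0))$,
\item $\ind(\Sigma)\le k$,
\item $\Sigma$ meets $\Span(\Phi_0)$.
\end{itemize}
\end{theorem}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Multiply the area element by a weight that is at least $1$ and equals $1$ near the span. This cannot lower the width, and it cannot raise it above $\bL(\Phi_0,\Span(\Phi_0))$. We make three such changes.

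Suppose first that $M$ is closed, that the metric is generic, and that the minimal hypersurfaces with the required bounds all miss the span. A large weight near an unstable one erases it and creates no new ones. After finitely many have been erased, only strictly stable ones remain. The width is then the area, with multiplicities, of a strictly stable hypersurface $\Gamma$.

Next we put a small weight away from $\Gamma$. By compactness the width does not change. But an elementary argument shows that it must increase (Proposition \ref{prop:strict}). We collapse a thin tube onto $\Gamma$, so that parallel sheets cancel in pairs; this is why multiplicities do not matter. A highest slice of an almost optimal family is then close to a set bounded by components of $\Gamma$, and the isoperimetric inequality shows that the family has to climb higher to get away from that set.

Finally, if $M$ is non-compact, we double a large compact domain and use a large weight as a wall between the two halves.

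Several ideas are borrowed. The maximal disjoint family of unstable hypersurfaces comes from \cite{stryker}, which builds on \cite{song}. Testing whether a local change of metric moves the width is the idea of \cite{IMN}. Area-decreasing maps toward a stable hypersurface appear in \cite{MN16}, the use of the isoperimetric inequality for local minimality is familiar from \cite{MR}, and a passage to closed manifolds is made in \cite{montezuma}.

\section{Setup and Notation}\label{sec:setup}
Throughout, $(M^{n+1},g)$ is complete and connected, $3\le n+1\le 7$, and the letter $N$ is reserved for closed manifolds. Boundaries are taken mod $2$. We write $\partial\Omega$ for the reduced boundary of a set, $|\partial\Omega|$ for its varifold, $P(\Omega;U)=\cH^n(\partial\Omega\cap U)$, and $P(\Omega)=P(\Omega;M)$.

A \emph{weight} is a smooth positive function $w$. The metric $g_w:=w^{2/n}g$ multiplies the area element of a hypersurface by $w$, and we denote its perimeter by $P_w$. Mean curvature transforms by
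\begin{equation}\label{eq:H}
H_{g_w}=w^{-1/n}(H_g+\partial_\nu\log w).
\end{equation}

The next three definitions are those of \cite[\S2]{stryker}, which follows \cite{zhou}.

\begin{definition}[$\cC(M)$]
For $M$ closed, $\cC(M)$ consists of all sets of finite perimeter. For $M$ non-compact, we also ask that $\partial\Omega$ be bounded and nonempty. For a bounded open set $W\subsetneq M$ with smooth boundary, $\cC(W)$ consists of the finite perimeter subsets whose boundary in $W$ is nonempty and relatively compact in $W$; only this part of the boundary is counted. The \emph{flat} distance is $\vol(\Omega_1\triangle\Omega_2)$, and the $\bF$-distance adds to it the varifold distance between $|\partial\Omega_1|$ and $|\partial\Omega_2|$.
\end{definition}

\begin{definition}[Homotopy class and width]
A sequence of $\bF$-continuous maps $\Phi_i:X\to\cC(M)$ belongs to $\Pi(\Phi_0,M)$ if there are flat-continuous homotopies $\Psi_i:[0,1]\times X\to\cC(M)$ from $\Phi_0$ to $\Phi_i$ with $\bF(\Psi_i(s,z),\Phi_0(z))\to0$ uniformly on $[0,1]\times Z$. The \emph{width} is
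\[ \bL(\Phi_0,M):=\inf_{\{\Phi_i\}\in\Pi(\Phi_0,M)}\ \limsup_{i\to\infty}\ \sup_{x\in X}P(\Phi_i(x)). \]
We add the metric to the notation when it varies. By a diagonal argument, the infimum is attained.
\end{definition}

\begin{definition}[Span and width near a compact set]
The \emph{span} of $\Phi_0$ is the compact set $\Span(\Phi_0):=\overline{\bigcup_{x}\partial\Phi_0(x)}$. For compact $K\supset\Span(\Phi_0)$, we let $\bL(\Phi_0,K)$ be the supremum, over bounded open sets $W\supset K$ with smooth boundary, of the width of $\Phi_0\cap W$ in $\cC(W)$. It is at most $\sup_xP(\Phi_0(x))$.
\end{definition}

\begin{remark}\label{rem:Z}
We read $\sup\varnothing$ as $0$. If $M$ is closed, a component of $X$ that misses $Z$ has width zero, because $\cC(M)$ is contractible in the flat topology. If $M$ is non-compact, such components have to be excluded, as is done explicitly in \cite{strykerPMC}. Indeed, $\R\times S^n$ with the metric $dt^2+(2-\tanh t)g_{S^n}$ has no complete minimal hypersurface of finite area (compare \cite[\S5.1]{stryker}), yet the one-point family $\{t<0\}$ with $Z=\varnothing$ has positive width.
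\end{remark}

The width is the largest of the widths of the components of $X$. We may therefore discard all components but one, provided that we keep the original span as the set to be met. So from now on \emph{$X$ is connected, $Z\neq\varnothing$, and $K$ is a compact set containing $\Span(\Phi_0)$}. We look for $\Sigma$ of area at most $\bL(\Phi_0,K)$ that meets $K$.

Widths are monotone and $C^0$-continuous in the metric. Moreover,
\begin{equation}\label{eq:upper}
\bL(\Phi_0,M,\tilde g)\le\bL(\Phi_0,K,g)\qquad\text{whenever $\tilde g=g$ near $K$.}
\end{equation}
To see this, note that $\Phi_0(x)\setminus K$ does not depend on $x$, and use it to extend competitors from a small neighborhood $W$ of $K$. No area appears on $\partial W$. Indeed, a competitor is either full or empty near each component of $\partial W$, and this alternative is locally constant in the $\bF$-topology, so for large $i$ it agrees with that of $\Phi_0$.

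\subsection{Quoted results}
Besides textbook facts on minimal hypersurfaces and sets of finite perimeter, we use three theorems. On a closed manifold, let $\cM(g,A)$ be the set of connected, closed, embedded minimal hypersurfaces of area at most $A$ and index at most $k$.

\begin{theorem}[Min-max]\label{thm:minmax}
If \eqref{eq:gap} holds on a closed manifold $(N,g)$, then
\[ \bL(\Phi_0,N)=\sum_{j=1}^q m_j\,\cH^n(\Sigma_j) \]
for some positive integers $m_j$ and some disjoint, connected, closed, embedded minimal hypersurfaces $\Sigma_j$ of index at most $k$.
\end{theorem}

This is the Almgren--Pitts theorem \cite{pitts, SS} with the index bound of \cite[Theorem 1.2]{MN16}, in its relative form. For exactly the class $\Pi$ above, it follows from \cite[Theorem 3.1]{zhou} by letting the prescribed mean curvature tend to zero, as explained in \cite[\S0.1]{zhou}. That step does not involve the analysis of multiplicity in \cite{zhou}.

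\begin{theorem}[Compactness]\label{thm:compact}
Let $U_1\subset U_2\subset\cdots$ be open sets with union $M$, and let $g_i$ be metrics on $U_i$ converging locally smoothly to $g$. Let $\Sigma_i\subset U_i$ be properly embedded $g_i$-minimal hypersurfaces with uniformly bounded area and index at most $k$. Then a subsequence converges, locally as varifolds and in the Hausdorff sense, to a (possibly empty) properly embedded $g$-minimal hypersurface of index at most $k$, with positive integer multiplicities.
\end{theorem}

This is \cite[Theorems 2.3 and A.6]{sharp}. The proof is local; for local statements, see \cite[Theorem 2.4]{BS} and \cite[Proposition 3.1]{BSW}.

\begin{theorem}[Generic metrics]\label{thm:generic}
Fix a closed manifold $N$ and $A>0$. The metrics $g$ with the following properties, which we call \emph{$A$-generic}, are $C^\infty$-dense:
\begin{itemize}
\item no closed immersed minimal hypersurface has a nontrivial Jacobi field;
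\item $\cM(g,A)$ is finite, and the areas of its members are linearly independent over $\Q$.
\end{itemize}
\end{theorem}

The first property is due to \cite{white}, finiteness to \cite{sharp}, and independence to \cite[Proposition 8.6]{MN21} (see also \cite{MMN}).

\section{Localization in Closed Manifolds}\label{sec:closed}
In this section $(N,g)$ is closed, $L:=\bL(\Phi_0,N)$, and \eqref{eq:gap} holds except in Lemmas \ref{lem:position} and \ref{lem:cut}, which do not need it.

\subsection{Tubes}
Let $\Sigma$ be a connected, closed, embedded minimal hypersurface. The operator $-\Delta-|\mathrm{II}|^2-\Ric(\nu,\nu)$ acts on functions on $\Sigma$, even if $\Sigma$ is one-sided. Let $\mu(\Sigma)$ be its lowest eigenvalue and $\varphi>0$ an eigenfunction. For a generic metric $\mu(\Sigma)\ne0$, since otherwise $\varphi\nu$ would be a Jacobi field on the unit normal bundle $\hat\Sigma$.

Near $\Sigma$, let $\tau$ be the distance to $\Sigma$ divided by the value of $\varphi$ at the nearest point. The \emph{leaf} $\{\tau=s\}$ is a graph over $\hat\Sigma$, with mean curvature $\mu(\Sigma)\varphi s+O(s^2)$ with respect to $\nabla\tau$. So in a small \emph{tube} $\{\tau\le r\}$, the mean curvature vectors of the leaves with $s>0$ point strictly toward $\Sigma$ if $\mu(\Sigma)>0$, and strictly away from $\Sigma$ if $\mu(\Sigma)<0$.

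\begin{definition}
$\Sigma$ is \emph{inert} if $\mu(\Sigma)>0$ and some neighborhood $U$ of $\Sigma$ satisfies $K\cap U\subset\Sigma$.
\end{definition}

The main example is a strictly stable hypersurface disjoint from $K$. We allow $\Sigma\subset K$ for the sake of \S\ref{sec:noncompact}.

\subsection{Cutting}
Cutting a family along a hypersurface can destroy $\bF$-continuity if a slice overlaps that hypersurface. A small isotopy prevents this.

\begin{lemma}\label{lem:position}
Let $\Phi:X\to\cC(N)$ be $\bF$-continuous, and let $S\subset N$ be a closed, embedded, two-sided hypersurface. There is a $C^1$ isotopy $\{G_s\}_{s\in[0,1]}$ starting at the identity, and as $C^1$-close to it as we like, such that $P(G_1\Phi(x);S)=0$ for all $x\in X$.
\end{lemma}
\begin{proof}
For $u$ in a small open ball about $0$ in $C^1(S)$, let $S_u$ be the normal graph of $u$, and put $\theta(u)=\sup_xP(\Phi(x);S_u)$. A small isotopy carries $S_u$ to $S$, so it is enough to find a zero of $\theta$ in the ball. The function $\theta$ is upper semicontinuous, because $X$ is compact and the mass of a closed set is upper semicontinuous under weak convergence. By Baire's theorem, it remains to show that $\{\theta<\eps\}$ is dense for each $\eps>0$.

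Fix $u$ and a small $\sigma>0$. Mollifying the distance to a finite $1/j$-dense subset of $S$, we obtain $v_j\in C^1(S)$ such that $v_j\to0$ uniformly, $|dv_j|\le2$, and $|dv_j|\ge1/2$ off a set of area $1/j$. Let $u_j=u+\sigma v_j$. The set of tangent planes of $S_u$ has an open neighborhood $\cO$ in the Grassmann bundle that the tangent planes of $S_{u_j}$ avoid, except on a set of area $O(1/j)$.

Suppose that $x_j\to x$. Two rectifiable sets have the same tangent planes almost everywhere on their intersection. Applying this first to $\partial\Phi(x_j)$ and $S_{u_j}$, and then to $\partial\Phi(x)$ and $S_u$, we get
\[ \limsup_{j\to\infty}P(\Phi(x_j);S_{u_j})\le|\partial\Phi(x)|\big(\{\text{planes based on }S_u\}\setminus\cO\big)=0. \]
Hence $\theta(u_j)\to0$, while $\|u_j-u\|_{C^1}\le 3\sigma$ for large $j$.
\end{proof}

Let $D\subset N$ be a compact smooth domain with $\partial D\cap K=\varnothing$. Let $\pi:D\to M$ be an immersion into a complete $(n+1)$-manifold. We assume that $\pi$ is injective on $\Int D$, and that it maps $\partial D$ as a covering onto an embedded hypersurface disjoint from $\pi(\Int D)$. Given a union $E$ of components of $M\setminus\pi(D)$, we call
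\[ T\Omega:=\pi(\Omega\cap D)\cup E \]
a \emph{cut}.

\begin{lemma}\label{lem:cut}
For every cut $T$ with $T\Phi_0(X)\subset\cC(M)$, there is $\{\Phi_i\}\in\Pi(\Phi_0,N)$ such that
\[ \lim_{i\to\infty}\sup_xP(\Phi_i(x))=L\qquad\text{and}\qquad\liminf_{i\to\infty}\sup_xP(T\Phi_i(x))\ge\bL(T\Phi_0,M). \]
\end{lemma}
\begin{proof}
Clearly $T$ is flat-continuous. It is also $\bF$-continuous at every $\Omega$ with $P(\Omega;\partial D)=0$. Indeed, if $\Omega_j\to\Omega$ in $\bF$, then the restrictions of $|\partial\Omega_j|$ to $\Int D$ converge together with their masses. So the traces on $\partial D$ converge in $L^1$ \cite[Theorem 3.88]{AFP}, and these traces determine the part of $\partial(T\Omega_j)$ on $\pi(\partial D)$.

Start with a sequence that realizes $L$. Move it, along with its homotopies, by isotopies from Lemma \ref{lem:position} that tend to the identity. We obtain $\{\Phi_i\}\in\Pi(\Phi_0,N)$, still realizing $L$, with $P(\Phi_i(x);\partial D)=0$ for all $i$ and $x$. Each $T\Phi_i$ is then $\bF$-continuous. As $T$ is $\bF$-continuous at every point of the compact set $\Phi_0(Z)$, applying $T$ to the homotopies shows that $\{T\Phi_i\}$ and its subsequences lie in $\Pi(T\Phi_0,M)$. (If $M$ is non-compact, boundaries must be nonempty. To arrange this, at time $s$ take the symmetric difference with a ball of radius $s\eps_i$ outside $\pi(D)$, where $\eps_i\to0$.)
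\end{proof}

\subsection{Stable hypersurfaces}
The next statement replaces both multiplicity one and flat local minimality. Its proof uses no min-max theorem and no genericity.

\begin{proposition}\label{prop:strict}
Let $\Gamma$ be a finite disjoint union of inert hypersurfaces. There is a smooth function $\rho:N\to[0,1]$, vanishing near $\Gamma$, such that
\[ \bL(\Phi_0,N,g_{1+t\rho})>L\qquad\text{for every }t>0. \]
\end{proposition}
\begin{proof}
Take disjoint tubes $\{\tau\le2r\}$ about the components of $\Gamma$ that meet $K$ only inside $\Gamma$. Following the gradient lines of $\tau$, parametrize them by $(y,\tau)\in\hat\Gamma\times[0,2r]$, so that $g=f^2d\tau^2+g_\tau$. Since $\mu>0$, the area element of $g_\tau$ is strictly increasing in $\tau$. Choose $C>0$ so that each shift $(y,\tau)\mapsto(y,\tau-s)$, $0\le s\le\tau$, multiplies $n$-dimensional areas by at most $1+Cs$. Then decrease $r$ so that $3Cr\le1$.

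Let $\rho=0$ near $\Gamma$ and $\rho=1$ outside $\{\tau<r\}$. Fix $t>0$, put $w=1+t\rho$, and suppose for contradiction that $\bL(\Phi_0,N,g_w)=L$.

\smallskip
\emph{Step 1: collapsing a thin tube.} For small $\delta>0$, take a diffeomorphism $\beta:[\delta,2r]\to[0,2r]$ that is $O(\delta)$-close to the identity in $C^1$, equals the identity near $2r$, and satisfies
\[ \beta(\tau)=(1-3C\delta)(\tau-\delta)\qquad\text{on }[\delta,r]. \]
Set $\beta=0$ on $[0,\delta]$. Define a Lipschitz map $\pi:N\to N$ by $\pi(y,\tau)=(y,\beta(\tau))$ in the tubes, and by the identity elsewhere. It maps the interior of $D=N\setminus\{\tau<\delta\}$ diffeomorphically onto $N\setminus\Gamma$.

Let $J$ be the largest factor by which $d\pi$ multiplies the $g$-area of an $n$-plane. Since $d\pi$ preserves the orthogonal splitting into the leaf directions and $\partial_\tau$, it is enough to test planes tangent to a leaf and planes containing $\partial_\tau$.
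\begin{itemize}
\item On $\{\tau\le\delta\}$ we have $J\le1$.
\item On $\{\delta\le\tau\le r\}$ we have $J<1$. Indeed, $0<\tau-\beta(\tau)\le2\delta$, so the leaves are strictly shrunk, and planes containing $\partial_\tau$ are multiplied by at most $(1-3C\delta)(1+2C\delta)<1$.
\item Elsewhere $J\le1+O(\delta)<1+t=w$, once $\delta$ is small.
\end{itemize}
Fix such a $\delta$. By compactness there is $\lambda>1$ with $\lambda J\le w$ on $D$.

Consider the cut $T\Omega=\pi(\Omega\cap D)$, and write
\[ P^\circ(\Omega)=P(\Omega;N\setminus\Gamma),\qquad\cE(\Omega)=\lambda P^\circ(\Omega)+P(\Omega;\Gamma). \]
The boundary of $T\Omega$ is the push-forward mod $2$ of $\partial\Omega$ by $\pi$, so the area formula gives $\cE(T\Omega)\le P_w(\Omega)$. Also $T\Phi_0=\Phi_0$, because inside the tubes $\partial\Phi_0(x)\subset\Gamma$. We apply Lemma \ref{lem:cut} with the metric $g_w$ on the source and $g$ on the target. The maps $\Phi_i'=T\Phi_i$ are flat-continuous, converge to $\Phi_0$ on $Z$, and satisfy
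\begin{equation}\label{eq:squeeze}
\limsup_{i\to\infty}\sup_x\cE(\Phi_i'(x))\le L\le\liminf_{i\to\infty}\sup_xP(\Phi_i'(x)).
\end{equation}

\smallskip
\emph{Step 2: the family must climb higher.} Let $\hat N$ be the compact manifold with boundary obtained by cutting $N$ open along $\Gamma$. Apply the divergence theorem to a vector field on $\hat N$ of length at most $1$ that extends the outer normal. It bounds the trace of any set on $\partial\hat N$ by its interior perimeter plus $C_1$ times its volume. So if $Q$ is a union of components of $N\setminus\Gamma$, then
\begin{equation}\label{eq:trace}
|P(\Omega;\Gamma)-P(Q)|\le P^\circ(\Omega)+C_1\vol(\Omega\triangle Q).
\end{equation}

Since $\cE=P+(\lambda-1)P^\circ$, \eqref{eq:squeeze} gives points $x_i$ with $P(\Phi_i'(x_i))\to L$ and $P^\circ(\Phi_i'(x_i))\to0$. By the relative isoperimetric inequality on $\hat N$, a subsequence of $\Phi_i'(x_i)$ converges in the flat topology to one of the finitely many sets $Q$. By \eqref{eq:trace}, $P(Q)=L$.

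Fix $z\in Z$. By \eqref{eq:gap}, $\Phi_0(z)\ne Q$. Since $X$ is connected, for each small $v>0$ and all large $i$ in the subsequence there is $y_i\in X$ with $\vol(\Phi_i'(y_i)\triangle Q)=v$. Now \eqref{eq:trace} and the relative isoperimetric inequality give
\[ \cE(\Phi_i'(y_i))\ge L+(\lambda-1)P^\circ(\Phi_i'(y_i))-C_1v\ge L+(\lambda-1)c\,v^{\frac n{n+1}}-C_1v, \]
where $c>0$ depends only on $\hat N$. For small $v$ the right side is a constant larger than $L$. This contradicts \eqref{eq:squeeze}.
\end{proof}

\subsection{Localization}
We now erase the unstable hypersurfaces and apply Proposition \ref{prop:strict} to what is left.

\begin{theorem}\label{thm:closed}
Suppose that $A>\bL(\Phi_0,K)$ and that $g$ is $A$-generic. Then some member of $\cM(g,A)$ meets $K$ and is not inert.
\end{theorem}
\begin{proof}
Suppose not. Then the members with $\mu<0$ are disjoint from $K$, and all other members are inert.

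Let $\cD$ be a maximal family of pairwise disjoint members with $\mu<0$. Take disjoint tubes $\{\tau\le3r\}$ about them that avoid $K$. Let $w$ be a weight that equals $1$ outside the tubes, is a nonincreasing function of $\tau$ inside them, and equals a constant $R\ge1$ on $\{\tau\le2r\}$. Put $\tilde g=g_w$.

Let $\Sigma\in\cM(\tilde g,A)$. It is $g$-minimal in $\{\tau<2r\}$. If it meets $\{\tau\le r\}$, the monotonicity formula shows that its $\tilde g$-area is at least $cR$, with $c>0$ independent of $R$. We fix $R>A/c$, so that this cannot happen. By \eqref{eq:H}, the mean curvature vectors of the leaves still point strictly in the direction of increasing $\tau$. The maximum principle at a minimum of $\tau$ now shows that $\Sigma$ misses the tubes entirely. Hence $\Sigma\in\cM(g,A)$, and $\mu(\Sigma)>0$ by the maximality of $\cD$.

Thus $\cM(\tilde g,A)$ is a finite set of inert hypersurfaces with rationally independent areas. By monotonicity of the width and \eqref{eq:upper}, the number $\tilde L=\bL(\Phi_0,N,\tilde g)$ satisfies
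\[ \sup_{z\in Z}P(\Phi_0(z))<L\le\tilde L<A. \]

Theorem \ref{thm:minmax} gives a varifold $V=\sum m_j\Sigma_j$ of mass $\tilde L$, with $\Sigma_j\in\cM(\tilde g,A)$. Let $\Gamma$ be its support, and let $\rho$ be given by Proposition \ref{prop:strict} for $\Gamma$ and $\tilde g$. The width $L_t$ of the metric $\tilde g_{1+t\rho}$ satisfies
\begin{equation}\label{eq:Lt}
\tilde L<L_t\le(1+t)\tilde L.
\end{equation}
For small $t>0$, Theorem \ref{thm:minmax} gives a corresponding varifold $V_t$ of mass $L_t<A$. The monotonicity formula bounds its multiplicities and its number of components. By Theorem \ref{thm:compact}, along a sequence $t\to0$ the varifolds $V_t$ converge to a positive integer combination of members of $\cM(\tilde g,A)$, of mass $\tilde L$. By rational independence, this limit is $V$.

The support of $V_t$ therefore eventually lies in the neighborhood of $\Gamma$ where $\rho=0$, and its components belong to $\cM(\tilde g,A)$. So along this sequence $L_t$ is a sum, with repetitions, of areas of members of $\cM(\tilde g,A)$. Only finitely many such sums are less than $A$, which contradicts \eqref{eq:Lt}.
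\end{proof}

\begin{corollary}\label{cor:closed}
Theorem \ref{thm:main} holds when $M$ is closed.
\end{corollary}
\begin{proof}
Let $A_i=\bL(\Phi_0,K,g)+1/i$. Choose $A_i$-generic metrics $g_i\to g$, so close to $g$ that \eqref{eq:gap} and $A_i>\bL(\Phi_0,K,g_i)$ hold. Theorem \ref{thm:closed} gives $\Sigma_i\in\cM(g_i,A_i)$ meeting $K$, and Theorem \ref{thm:compact} gives the required limit.
\end{proof}

\section{Localization in Complete Non-Compact Manifolds}\label{sec:noncompact}
Together with Corollary \ref{cor:closed}, the next result proves Theorem \ref{thm:main}.

\begin{theorem}\label{thm:noncompact}
Let $(M,g)$ be complete and non-compact, and assume \eqref{eq:gap}. Then $M$ contains a properly embedded, hence complete, minimal hypersurface $\Sigma$ such that
\begin{itemize}
\item $\cH^n(\Sigma)\le\bL(\Phi_0,K)$,
\item $\ind(\Sigma)\le k$,
\item $\Sigma\cap K\ne\varnothing$.
\end{itemize}
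\end{theorem}
\begin{proof}
Fix $A>\bL(\Phi_0,K)$, a compact neighborhood $B\subset M$ of $K$, and a point $z\in Z$. We will find a closed manifold $N\supset B$, a metric $g'$ on $N$ that is as close to $g$ on $B$ as we like, and a member of $\cM(g',A)$ that meets $K$. The theorem then follows from Theorem \ref{thm:compact}, on letting $B$ exhaust $M$ and $A$ decrease to $\bL(\Phi_0,K)$.

\smallskip
\emph{Step 1: doubling.} Take a connected compact smooth domain $D\subset M$ with $B\subset\Int D$, and let $S=\partial D$. Form $N$ by attaching $D$ to $S\times[-2,2]$ along $S\times\{-2\}$, and a second copy of $D$ along $S\times\{2\}$. Let $t$ be the coordinate on $[-2,2]$, and let $S_0=\{t=0\}$. Extend $g|_D$ to a metric $h$ on $N$ that equals $dt^2+\cosh^2(t)\,g_S$ on $\{|t|\le1\}$. For constants $0<\eta<1<R$, choose a weight $w$ such that
\begin{itemize}
\item $w\ge1$ on $D$, and $w=1$ on $B$;
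\item $w=R$ on $\{1/2\le|t|\le2\}$;
\item on $\{|t|\le1/2\}$, $w$ is a nondecreasing function of $|t|$ that equals $\eta$ near $S_0$.
\end{itemize}

Let $S'$ be the union of the components of $S$ near which $\Phi_0(z)$ is full, and put
\[ \hat\Phi_0(x)=(\Phi_0(x)\cap D)\cup(S'\times[-2,0]),\qquad\hat K=K\cup S_0. \]
The boundary of $\hat\Phi_0(x)$ is $\partial\Phi_0(x)$ together with the fixed piece $S'\times\{0\}$, whose $h_w$-area is at most $\eta\cH^n(S)$. Extending competitors as in \eqref{eq:upper}, we get $\bL(\hat\Phi_0,\hat K,h_w)\le\bL(\Phi_0,K)+\eta\cH^n(S)$. So we can fix $\eta$, independently of $R$, such that
\begin{equation}\label{eq:eta}
\sup_{Z}P_{h_w}(\hat\Phi_0)<\bL(\Phi_0,M)\qquad\text{and}\qquad\bL(\hat\Phi_0,\hat K,h_w)<A.
\end{equation}

\smallskip
\emph{Step 2: the width does not drop.} We claim that for large $R$,
\begin{equation}\label{eq:lower}
\bL(\hat\Phi_0,N,h_w)\ge\bL(\Phi_0,M).
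\end{equation}
The cut $T\Omega=(\Omega\cap D)\cup(\Phi_0(z)\setminus D)\subset M$ satisfies $T\hat\Phi_0=\Phi_0$. Let $\{\Phi_i\}$ be given by Lemma \ref{lem:cut} for $(N,h_w)$. By \eqref{eq:upper} and \eqref{eq:eta}, we may assume that all its slices have $h_w$-area less than $A$.

Let $Y=\{-2<t<-1\}$ and $E_i(x)=\Phi_i(x)\triangle\hat\Phi_0(z)$. Then $P_h(E_i(x);Y)=P_h(\Phi_i(x);Y)<A/R$. For large $R$, the relative isoperimetric inequality in $(Y,h)$ prevents $E_i(x)$ from filling exactly half of a component of $Y$. Since $\vol E_i(z)\to0$ and $X$ is connected, $E_i(x)$ fills less than half of each component, for all $x$ and all large $i$.

For such sets, the trace and Poincar\'e inequalities bound the trace of $E_i(x)$ on $\partial D$, taken from $Y$, by $C_2P_h(\Phi_i(x);Y)$, where $C_2$ depends only on $(Y,h)$. This trace bounds the area that $T$ adds along $\partial D$. So if $R\ge C_2$,
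\[ P_g(T\Phi_i(x))\le P_h(\Phi_i(x);D)+C_2P_h(\Phi_i(x);Y)\le P_{h_w}(\Phi_i(x)). \]
Now \eqref{eq:lower} follows from Lemma \ref{lem:cut}.

\smallskip
\emph{Step 3: the neck is inert.} In the metric $h_w$, the components of $S_0$ are minimal and have $\mu>0$. By \eqref{eq:H}, the mean curvature of the level sets of $t$ with respect to $\partial_t$ has the sign of $t$ on $\{|t|\le1\}$, and its $t$-derivative is positive on $S_0$. We fix $R$ so large that \eqref{eq:lower} holds and that, by the monotonicity formula, every closed minimal hypersurface meeting $\{|t|=3/4\}$ has area more than $2A$.

Let $g'$ be an $A$-generic metric close to $h_w$. By the implicit function theorem, $g'$ has a minimal hypersurface close to $S_0$. After pulling back by a diffeomorphism close to the identity, we may assume that this hypersurface is $S_0$ itself. If $g'$ is close enough to $h_w$, the sign conditions above persist, and no member of $\cM(g',A)$ meets $\{|t|=3/4\}$. A member that meets $S_0$ thus lies in $\{|t|<3/4\}$. By the maximum principle at a maximum of $|t|$, it is a component of $S_0$, so it is inert with respect to $\hat K$.

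By \eqref{eq:eta}, \eqref{eq:lower}, and the continuity of widths, Theorem \ref{thm:closed} applies to $(N,g')$, $\hat\Phi_0$, and $\hat K$. It gives a member of $\cM(g',A)$ that meets $\hat K$ and is not inert. This member misses $S_0$, so it meets $K$.
\end{proof}

\subsection{Comparison to \texorpdfstring{\cite{stryker}}{Stryker's proof}}
The two proofs share the use of generic metrics, compactness, and a maximal disjoint family. They differ as follows.
\begin{itemize}
\item Where \cite{stryker} deletes a tube and repeats the min-max construction in a manifold with boundary, we multiply the metric by a weight. The manifold and the homotopy class stay the same, so no part of the construction has to be adapted to a barrier.
\item Where \cite{stryker} deduces instability from multiplicity one and flat local minimality, we use Proposition \ref{prop:strict}. Its proof needs only Baire's theorem, the area formula, and the trace and isoperimetric inequalities. It allows any multiplicities and one-sided components.
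\item We never need to know that a min-max hypersurface is a limit of slices. Only the numerical identity in Theorem \ref{thm:minmax} is used.
\end{itemize}
The cost is the elementary work in Lemmas \ref{lem:position} and \ref{lem:cut}, Proposition \ref{prop:strict}, and the doubling above, all of which is written out here. The application to balanced manifolds in \cite[\S5]{stryker} uses Theorem \ref{thm:main} only for $X=[0,1]$ and $Z=\{0,1\}$, so it too is independent of the multiplicity one theorem.

\end{document}
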